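\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\bb{{\bf b}}
\def\pp{{\bf p}}
\def\vv{{\bf v}}
\def\TT{{\mathcal T}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Secondary polytopes and equations of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the weights of Gr\"obner basis elements and the integrality gaps
of an arbitrary homogeneous toric ideal by the widths of the Newton polytope
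of the principal determinant. The bounds are sharp. They give a weighted form
of Sturmfels' conjecture on the degrees of toric equations.
\end{abstract}

\maketitle

\section{Introduction}
Let $v_1,\ldots,v_n$ be lattice points whose convex hull $\Delta$ has
dimension $d$ and normalized volume $e$. Put $c=n-d-1$. Toric residues are
defined on the semigroup ring of the cone over $\Delta$, which is
Cohen-Macaulay. The subring $R=\CC[x_1,\ldots,x_n]/I$ generated by the points
$v_i$ is much less understood. Borisov's paper \cite{Bo} on toric residues
ends with the problem of bounding its regularity, which is the toric case of
the Eisenbud-Goto conjecture \cite{EG}.

The general conjecture is false \cite{MP}. The toric case is known for curves
\cite{GLP}, in codimension two \cite{PS}, and for certain simplicial varieties
\cite{HH,GGG}. The best general bound in terms of $e$ in the literature is
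$e^e(e-1)$, due to Caviglia and Hilmer \cite{CH}. Even the weaker conjecture
of Sturmfels \cite[Section 4]{St} that $I$ is generated in degree at most $e$
is open. The bound proved in \cite{St} is $ce$.

In this paper we measure equations against the secondary polytope $S$ of the
points $v_i$. This is the Newton polytope of the principal determinant
\cite{GKZ}, which appears in \cite{BM,Bo} as the denominator of toric residues.
For $h\in\RR^n$ let $w(h)$ be the width of $S$ in the direction $h$. Our main
result is Theorem \ref{main}. It says that binomials of degree at most $e$
suffice to bring the weight of any monomial to within $w(h)$ of the minimum
over all \emph{real} exponents of the same multidegree. It follows that
$$
h\cdot(u-u')\leq w(h)
$$
for every element $x^u-x^{u'}$ of the reduced Gr\"obner basis for an order
that refines $h$. It also follows that $u-u'\in S-S$ for every indispensable
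binomial, and that $w(h)$ bounds the integer programming gap. There are no
assumptions on the points, and the coefficient of $w(h)$ can not be lowered.

We do not prove the conjecture of Sturmfels or that of Eisenbud and Goto.
For ordinary degrees we bound each minimal generator by a sum of at most
$\min(c,d+1)$ mixed volumes, none of which exceeds $e$. We obtain the
conjectured bound $e$ under either of two geometric conditions on the generator.

The paper is organized as follows. In Section \ref{sec.box} we attach $e$
points to a triangulation and use them to produce binomials of small degree.
Section \ref{sec.width} contains the volume estimates. They are combined in
Section \ref{sec.main} to prove the main theorem and its corollaries.
Section \ref{sec.conj} treats ordinary degrees and explains what is still
missing for Sturmfels' conjecture.

The pigeonhole argument of Section \ref{sec.box} extends to a triangulation
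Gomory's argument \cite{Go} in the finite group of one simplex. The
decomposition of a cone into boxes with a generic shift is standard in
Ehrhart theory, see \cite{BS}. Eisenbrand and Weismantel \cite{EW} bound
integrality gaps in terms of the entries of the matrix by a different
pigeonhole argument, based on the Steinitz lemma. The gap as a function of $h$
was studied by Ho\c{s}ten and Sturmfels \cite{HS}.

\section{Boxes of a triangulation}\label{sec.box}
In this section we give a sufficient condition for a monomial to be reducible
by a binomial of degree at most $e$.

Let $M\cong\ZZ^d$ be a lattice and let $v_1,\ldots,v_n\in M$ be points, not
necessarily distinct, whose convex hull $\Delta$ has dimension $d$. The volume
$\Vol$ is normalized so that a unimodular simplex of $M$ has volume one, and
$e=\Vol(\Delta)$. We put $\bar M=M\oplus\ZZ$ and $\vv_i=v_i\oplus 1$, and we
denote by $K\subset\bar M_\RR$ the cone spanned by the $\vv_i$. We identify
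$\Delta$ with $\Delta\oplus 1$. For $z\in\RR^n$ we write
$$
\pi(z)=\sum_{i=1}^n z_i\vv_i,\qquad |z|=\sum_{i=1}^n z_i.
$$
The standard basis of $\RR^n$ is denoted by
$\varepsilon_1,\ldots,\varepsilon_n$.

The toric ideal $I\subset\CC[x_1,\ldots,x_n]$ is spanned by the binomials
$x^u-x^{u'}$ with $u,u'\in\NN^n$ and $\pi(u)=\pi(u')$. Its codimension is
$c=n-d-1$. If the $\vv_i$ generate $\bar M$, then its degree is $e$. The
ground field plays no role in what follows.

\begin{definition}
For $\pp\in K$ let $P_\pp=\{z\in\RR_{\geq 0}^n:\pi(z)=\pp\}$. For
$h\in\RR^n$ we define
$$
\psi_h(\pp)=\min_{z\in P_\pp}h\cdot z,\qquad
\Delta_h=\conv\{(v_i,h_i),~i=1,\ldots,n\}\subset M_\RR\oplus\RR.
$$
\end{definition}

The function $\psi_h$ is convex and positively homogeneous. Its graph over
$\Delta$ is the lower boundary of $\Delta_h$.

All triangulations of $\Delta$ will have vertices among the $v_i$. We view a
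triangulation $\TT$ as the set of its $d$-dimensional simplices, and a simplex
$\sigma$ as a set of $d+1$ indices. We call $\TT$ \emph{adapted to $h$} if all
the simplices $\conv\{(v_i,h_i),~i\in\sigma\}$ lie in the lower boundary of
$\Delta_h$. Such a $\TT$ is obtained by triangulating this lower boundary.

\begin{definition}
Let $\TT$ be adapted to $h$. For $\sigma\in\TT$ let $\psi_\sigma$ be the linear
function on $\bar M_\RR$ with $\psi_\sigma(\vv_i)=h_i$ for $i\in\sigma$.
For $1\leq i\leq n$ we put
$$
\delta_\sigma(i)=h_i-\psi_\sigma(\vv_i).
$$
\end{definition}

We have $\delta_\sigma(i)\geq 0$ for all $i$. Hence $\psi_\sigma\leq\psi_h$ on
$K$, with equality on the cone over $\sigma$.

\begin{proposition}\label{walk}
Let $\TT$ be adapted to $h$ and let $u\in\NN^n$. For a subset
${\mathcal U}\subseteq\TT$ denote by $N({\mathcal U})$ the set of all $i$ such
that $\delta_\sigma(i)>0$ for some $\sigma\in{\mathcal U}$. Suppose that for
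every $\mathcal U$ we have
\begin{equation}\label{hall}
\sum_{\sigma\in{\mathcal U}}\Vol(\sigma)\leq\sum_{i\in N({\mathcal U})}u_i.
\end{equation}
Then $I$ contains a binomial $x^s-x^{s'}$ of degree at most $e$ such that $x^s$
divides $x^u$ and $h\cdot s>h\cdot s'$.
\end{proposition}

\begin{proof}
Pick $\xi\in\bar M_\RR$ so that no point of $\xi+\bar M$ has an integer
coordinate in any of the bases $\{\vv_i,~i\in\sigma\}$, $\sigma\in\TT$. This
only excludes countably many hyperplanes. Put
$$
B_\sigma=(\xi+\bar M)\cap
\Big\{\sum_{i\in\sigma}\lambda_i\vv_i,~0<\lambda_i<1\Big\}.
$$
The vectors $\vv_i$, $i\in\sigma$, generate a sublattice of index
$\Vol(\sigma)$ in $\bar M$, so $B_\sigma$ has $\Vol(\sigma)$ elements. The sets
$B_\sigma$ lie in the interiors of different cones. Therefore their union $B$
has exactly $e$ elements.

Think of $x^u$ as a product of $|u|$ separate factors. Allow a point of
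$B_\sigma$ to be matched with a factor $x_i$ whenever $\delta_\sigma(i)>0$. By
\eqref{hall} and Hall's marriage theorem, the points of $B$ can be matched with
distinct factors. We get a function $\iota\colon B\to\{1,\ldots,n\}$ which
takes each value $i$ at most $u_i$ times and satisfies
$\delta_\sigma(\iota(\bb))>0$ for $\bb\in B_\sigma$.

We now define a map $F\colon B\to B$. Let $\bb\in B_\sigma$ and
$i=\iota(\bb)$. The point $\bb+\vv_i$ lies in $K\cap(\xi+\bar M)$, so it is in
the interior of the cone over a unique $\tau\in\TT$. By separating the integer
and fractional parts of its coordinates we write
\begin{equation}\label{step}
\bb+\vv_i=F(\bb)+\pi(y_\bb),
\end{equation}
where $F(\bb)\in B_\tau$ and $y_\bb\in\NN^n$ is supported on $\tau$. We apply
$\psi_\tau$ to both sides and obtain
\begin{equation}\label{drop}
\psi_h(F(\bb))+h\cdot y_\bb=\psi_\tau(\bb)+\psi_\tau(\vv_i)
\leq\psi_h(\bb)+h_i.
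\end{equation}

We claim that this inequality is strict. Otherwise
$\psi_\tau(\bb)=\psi_\sigma(\bb)$ and $\delta_\tau(i)=0$. The linear function
$\psi_\sigma-\psi_\tau$ is nonnegative on the cone over $\sigma$ and vanishes
at its interior point $\bb$, so it is zero. Then $\delta_\sigma(i)=0$, contrary
to the choice of $\iota$.

Since $B$ is finite, the map $F$ has a cycle $Z\subseteq B$. Put
$$
s=\sum_{\bb\in Z}\varepsilon_{\iota(\bb)},\qquad s'=\sum_{\bb\in Z}y_\bb.
$$
Then $|s|\leq e$ and $s_i\leq u_i$ for all $i$. The sum of \eqref{step} over
$Z$ gives $\pi(s)=\pi(s')$. The sum of the strict inequalities \eqref{drop}
gives $h\cdot s'<h\cdot s$.
\end{proof}

\section{Widths of the secondary polytope}\label{sec.width}
The goal of this section is to estimate the numbers $\delta_\sigma(i)$ in terms
of the secondary polytope.

\begin{definition}
The \emph{characteristic function} of a triangulation $\TT$ is
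$$
\chi_\TT=\sum_{\sigma\in\TT}\Vol(\sigma)\sum_{i\in\sigma}\varepsilon_i.
$$
The \emph{secondary polytope} $S$ is the convex hull of all $\chi_\TT$. We put
$D=S-S$ and
$$
w(h)=\max_{r\in D}h\cdot r
=\max_\TT h\cdot\chi_\TT-\min_\TT h\cdot\chi_\TT.
$$
\end{definition}

Thus $w$ is the support function of the centrally symmetric polytope $D$. We
normalize the volume on $M_\RR\oplus\RR$ by the lattice $M\oplus\ZZ$. For
$q\in\Delta$ let $\ell_h(q)$ be the length of the fiber of $\Delta_h$ over
$q$. The following formula is standard, see \cite[Chapter 7]{GKZ}.

\begin{proposition}\label{width}
For every $h\in\RR^n$ we have
$$
w(h)=(d+1)\int_\Delta\ell_h\,d\Vol=\Vol(\Delta_h).
$$
\end{proposition}

\begin{proof}
Let $h_\TT$ be the function on $\Delta$ which is affine on the simplices of
$\TT$ and takes the values $h_i$ at their vertices. The mean of an affine
function over a simplex is the mean of its values at the vertices, so
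$h\cdot\chi_\TT=(d+1)\int_\Delta h_\TT\,d\Vol$. The graph of $h_\TT$ lies in
$\Delta_h$. It is the lower boundary if $\TT$ is adapted to $h$, and the upper
boundary if $\TT$ is adapted to $-h$. This gives the first equality. The second
is Fubini's theorem, where the factor $d+1$ accounts for the normalizations.
\end{proof}

\begin{proposition}\label{pyramids}
Let $\TT$ be adapted to $h$. Then for every $i$ we have
$$
\sum_{\sigma\in\TT}\Vol(\sigma)\,\delta_\sigma(i)\leq w(h).
$$
\end{proposition}

\begin{proof}
The summand is the normalized volume of the pyramid with apex $(v_i,h_i)$ and
base $\conv\{(v_j,h_j),~j\in\sigma\}$. All of these pyramids lie in $\Delta_h$.
A ray from the apex through an interior point of such a pyramid leaves
$\Delta_h$ at a relative interior point of its base. Therefore the interiors of
the pyramids are disjoint, and it remains to apply Proposition \ref{width}.
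\end{proof}

We will also need to compare $D$ with the ordinary degree. Write a vector
$r\in\ker\pi$ as $r^+-r^-$, where $r^\pm$ are nonnegative and have disjoint
supports. Put $\deg r=|r^+|=|r^-|$.

\begin{proposition}\label{ball}
There are inclusions
$$
\{r\in\ker\pi:\deg r\leq e\}\subseteq D\subseteq
\{r\in\ker\pi:\deg r\leq \min(c,d+1)\,e\}.
$$
\end{proposition}

\begin{proof}
The function $\ell_h$ is concave and nonnegative. The region under its graph
contains a pyramid with base $\Delta$ and height $\max\ell_h$. By Proposition
\ref{width} we get $w(h)\geq e\max\ell_h$.

Let $r\in\ker\pi$ have degree $m$ with $0<m\leq e$. The vectors $r^+/m$ and
$r^-/m$ define two points of $\Delta_h$ over the same point of $\Delta$. Hence
$h\cdot r\leq m\max\ell_h\leq w(h)$. This holds for all $h$, so $r\in D$.

If $h$ is orthogonal to $\ker\pi$, then $\Delta_h$ lies in a hyperplane and
$w(h)=0$. This shows that $D\subseteq\ker\pi$. Consider two triangulations
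$\TT$ and $\TT'$, and let $\sigma(q)$ and $\sigma'(q)$ be their simplices that
contain a general point $q$. Then
$$
\chi_\TT-\chi_{\TT'}=\int_\Delta\Big(\sum_{i\in\sigma(q)}\varepsilon_i
-\sum_{i\in\sigma'(q)}\varepsilon_i\Big)\,d\Vol.
$$
The set $\sigma(q)\setminus\sigma'(q)$ has at most $\min(c,d+1)$ elements. So
the positive entries of $\chi_\TT-\chi_{\TT'}$ add up to at most
$\min(c,d+1)\,e$. The second inclusion follows by convexity.
\end{proof}

\section{The main theorem}\label{sec.main}
We now combine the results of Sections \ref{sec.box} and \ref{sec.width}.

\begin{definition}
The \emph{excess} of $u\in\NN^n$ with respect to $h$ is
$$
g_h(u)=h\cdot u-\psi_h(\pi(u)).
$$
\end{definition}

The excess is nonnegative. If $w(h)=0$, then $h$ is constant on every $P_\pp$
and all excesses vanish.

\begin{theorem}\label{main}
Let $h\in\RR^n$ and $u\in\NN^n$ satisfy $g_h(u)\geq w(h)>0$. Then $I$ contains
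a binomial $x^s-x^{s'}$ of degree at most $\Vol(\Delta)$ such that $x^s$
divides $x^u$ and $h\cdot s>h\cdot s'$.
\end{theorem}

\begin{proof}
Let $\TT$ be adapted to $h$. Since $\psi_\sigma\leq\psi_h$, for every
$\sigma\in\TT$ we have
$$
\sum_{i=1}^n u_i\delta_\sigma(i)=h\cdot u-\psi_\sigma(\pi(u))\geq g_h(u)
\geq w(h).
$$
Let ${\mathcal U}\subseteq\TT$. We multiply this inequality by $\Vol(\sigma)$
and sum over $\sigma\in{\mathcal U}$. Only the indices in $N({\mathcal U})$
contribute, so Proposition \ref{pyramids} gives
$$
w(h)\sum_{\sigma\in{\mathcal U}}\Vol(\sigma)\leq
\sum_{i\in N({\mathcal U})}u_i\sum_{\sigma\in{\mathcal U}}
\Vol(\sigma)\,\delta_\sigma(i)
\leq w(h)\sum_{i\in N({\mathcal U})}u_i.
$$
Thus \eqref{hall} holds, and Proposition \ref{walk} applies.
\end{proof}

\begin{corollary}\label{gap}
Suppose that $w(h)>0$ and that $P_\pp$ contains a lattice point. Then
$$
\min_{u\in P_\pp\cap\ZZ^n}h\cdot u-\min_{z\in P_\pp}h\cdot z<w(h).
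$$
\end{corollary}

\begin{proof}
Let $u$ attain the first minimum. If $g_h(u)\geq w(h)$, then Theorem \ref{main}
produces the lattice point $u-s+s'\in P_\pp$ of smaller weight.
\end{proof}

\begin{corollary}\label{gb}
Consider a term order which, on monomials of equal degree, refines the
comparison by the weight $h$. Let $x^u-x^{u'}$ be an element of the reduced
Gr\"obner basis of $I$ with leading term $x^u$. Then
$$
h\cdot(u-u')\leq g_h(u)\leq w(h).
$$
\end{corollary}

\begin{proof}
The first inequality holds because $u'\in P_{\pi(u)}$. Suppose that
$g_h(u)>w(h)$. Then $w(h)>0$, and Theorem \ref{main} gives a divisor $x^s$ of
$x^u$ which lies in the initial ideal and has degree at most $e$. Since $x^u$
is a minimal generator of the initial ideal, we get $s=u$ and $|u|\leq e$. By
Proposition \ref{ball}, we have $u-z\in D$ for all $z\in P_{\pi(u)}$. Hence
$g_h(u)\leq w(h)$, which is a contradiction.
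\end{proof}

To discuss minimal generators, let $G_\pp$ be the graph on $P_\pp\cap\ZZ^n$ in
which two monomials are joined if they have a common variable. The part of
$(x_1,\ldots,x_n)I$ of multidegree $\pp$ is spanned by the differences along
the edges of $G_\pp$. So $x^u-x^{u'}$ is a minimal generator of $I$ if and only
if $u$ and $u'$ lie in different components of $G_\pp$. If in addition they are
the only vertices, then the binomial is called \emph{indispensable}.

\begin{corollary}\label{comp}
For every connected component $C$ of $G_\pp$ we have
$$
P_\pp\subseteq\conv(C)+D.
$$
In particular, every indispensable binomial $x^u-x^{u'}$ satisfies
$u-u'\in S-S$.
\end{corollary}

\begin{proof}
Let $m$ be the common degree of the monomials of $G_\pp$. If $m\leq e$, then
the statement follows from Proposition \ref{ball}. Suppose that $m>e$. By the
separation theorem, it is enough to show that
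$$
\min_{u\in C}h\cdot u-w(h)\leq\psi_h(\pp)
$$
for all $h$. Let $u\in C$ attain the minimum. If the inequality fails, then
$g_h(u)>w(h)$ and Theorem \ref{main} applies. Since $|s|\leq e<m$, the
monomials $x^u$ and $x^{u-s+s'}$ have a common variable. Thus $u-s+s'$ lies in
$C$ and has smaller weight than $u$, which is impossible.
\end{proof}

\begin{remark}\label{sharp}
These bounds are sharp. Suppose that $c=1$ and the $\vv_i$ generate $\bar M$.
Then $I$ is generated by one binomial $x^u-x^{u'}$ of degree $e$. By
Proposition \ref{ball}, the polytope $D$ is the segment with endpoints
$\pm(u-u')$. So Corollary \ref{gb} is an equality for every toric hypersurface
and every $h$.

For Corollary \ref{gap}, take the points $0,1,e\in\ZZ$ with $e\geq 2$, and
$h=(0,1,0)$. Then $w(h)=e$. The monomial $x_2^{e-1}$ is the only one in its
multidegree, and its excess is $e-1$.
\end{remark}

\begin{remark}
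Corollary \ref{gap} applies to all integer programs in standard form. Let $A$
be an integer matrix of full row rank with columns $a_i$. Suppose that the
problem of minimizing $h\cdot z$ subject to $Az=b$, $z\geq 0$, is bounded and
has a feasible integer point. Then the integer and real minima differ by at
most the normalized volume of
$$
\conv\{(0,0),(a_1,h_1),\ldots,(a_n,h_n)\}.
$$
To see this, add the point $0$ with weight zero. Then fix the total degree to
be larger than the sums of coordinates of an integer and of a real optimal
solution.
\end{remark}

\section{Connection to the conjecture of Sturmfels}\label{sec.conj}
In this section we deduce bounds on ordinary degrees. Fix a minimal generator
$x^u-x^{u'}$ of $I$ and denote its degree by $m$. The supports of $u$ and $u'$
are disjoint. Put
$$
\Delta_+=\conv\{v_i,~u_i>0\},\qquad\Delta_-=\conv\{v_i,~u'_i>0\},
$$
and let $\Delta'$ be the convex hull of their union. The polytopes $\Delta_+$
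and $\Delta_-$ both contain the point $\pi(u)/m$. Let $\rho$ be the dimension
of the intersection of their affine spans, and let $d'=\dim\Delta'$.

We normalize volumes in the affine span of $\Delta'$ by the lattice points of
this span. We have $\Vol(\Delta')\leq e$. Indeed, $\Delta$ contains a
$d$-dimensional iterated lattice pyramid over $\Delta'$, and passing to a
lattice pyramid does not decrease the normalized volume.

Denote by $V_k$ the mixed volume of $k$ copies of $\Delta_+$ and $d'-k$ copies
of $\Delta_-$. It is normalized so that the mixed volume of $d'$ copies of one
polytope is its normalized volume. We use the basic properties of mixed
volumes, see \cite[Section 5.1]{Sch}.

\begin{proposition}\label{mixed}
We have
$$
m\leq\sum_{k=0}^{d'}V_k\leq(\rho+1)\,e\leq\min(c,d+1)\,e.
$$
In particular, $m\leq e$ if the affine spans of $\Delta_+$ and $\Delta_-$ meet
in a single point.
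\end{proposition}

\begin{proof}
Discard all points outside the supports of $u$ and $u'$. The two monomials
still lie in different components. No monomial of the same multidegree can use
variables from both supports, since it would be adjacent to both $u$ and $u'$.

Let $h_i=1$ for $i\in\supp u$ and $h_i=0$ for $i\in\supp u'$. The weight is $m$
on the whole component of $u$, and it is zero at $u'$. By Corollary \ref{comp}
and Proposition \ref{width} we get $m\leq\Vol(\Delta'_h)$. The slice of
$\Delta'_h$ at height $t$ is $t\Delta_++(1-t)\Delta_-$, so
$$
\Vol(\Delta'_h)=(d'+1)\int_0^1\sum_{k=0}^{d'}\binom{d'}{k}
V_k\,t^k(1-t)^{d'-k}\,dt=\sum_{k=0}^{d'}V_k.
$$

By monotonicity, $V_k\leq\Vol(\Delta')\leq e$. Moreover, $V_k$ vanishes unless
$d'-\dim\Delta_-\leq k\leq\dim\Delta_+$. Since
$\dim\Delta_++\dim\Delta_-=d'+\rho$, there are $\rho+1$ such values of $k$.

Finally, it is clear that $\rho\leq d$. The two supports together have at least
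$d'+\rho+2$ elements. The corresponding vectors therefore satisfy at least
$\rho+1$ independent linear relations, so $\rho+1\leq c$.
\end{proof}

In some cases a direct verification of \eqref{hall} removes the factor
$\rho+1$.

\begin{proposition}\label{exact}
Suppose that for any two distinct indices $i,j\in\supp u$ the segment
$[v_i,v_j]$ meets $\Delta_-$. Then $m\leq e$. In particular, $m\leq e$ if one
of $\Delta_+$ and $\Delta_-$ contains the other, or if one of the two monomials
involves at most two variables.
\end{proposition}

\begin{proof}
As in the previous proof, we may assume that every index lies in one of the two
supports, since this does not increase $e$. We use the same $h$ and a
triangulation $\TT$ adapted to it. Suppose that $m>e$.

The function $\psi_h$ vanishes on $\Delta_-$. It would equal one on any edge of
$\TT$ with both ends in $\supp u$. So each $\sigma\in\TT$ contains at most one
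index from $\supp u$. If it contains none, then $\psi_\sigma=0$ and
$\delta_\sigma(i)=1$ for all $i\in\supp u$.

Suppose that $\sigma$ contains $j\in\supp u$. Then $\psi_\sigma$ is the
barycentric coordinate of the vertex $v_j$ of $\sigma$, and it is nonpositive
on $\Delta_-$. Let $i\in\supp u$ be different from $j$. The segment $[v_i,v_j]$
meets $\Delta_-$, so $\psi_\sigma(\vv_i)\leq 0$ and $\delta_\sigma(i)\geq 1$.
Since $\psi_\sigma(\pi(u))=\psi_\sigma(\pi(u'))\leq 0$, we also have
\begin{equation}\label{balance}
u_j\leq\sum_{i\neq j}u_i\,|\psi_\sigma(\vv_i)|.
\end{equation}

Let $f_j$ be the total volume of the simplices that contain $j$. Let $\Delta_j$
be the convex hull of all $v_i$ with $i\neq j$. For every $\sigma$ that
contains $j$, the function $\psi_\sigma$ is nonpositive on $\Delta_j$ and
positive in the interior of $\sigma$. Hence the full-dimensional volume of
$\Delta_j$ is at most $e-f_j$, and the facet of $\sigma$ opposite to $v_j$ lies
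in a supporting hyperplane of $\Delta_j$.

For a fixed $i\neq j$, consider the pyramids with apex $v_i$ over these facets.
They lie in $\Delta_j$ and have disjoint interiors. Consequently,
$$
\sum_{\sigma\ni j}\Vol(\sigma)\,|\psi_\sigma(\vv_i)|\leq e-f_j.
$$
Together with \eqref{balance} this gives $u_jf_j\leq(m-u_j)(e-f_j)$, which is
the same as $mf_j\leq(m-u_j)e$. Thus $f_j\leq m-u_j$.

We can now check \eqref{hall} for a nonempty $\mathcal U$. If all simplices of
$\mathcal U$ contain the same $j\in\supp u$, then the left hand side is at most
$f_j$ and the right hand side is $m-u_j$. Otherwise $N({\mathcal U})$ contains
$\supp u$, and the right hand side is $m>e$.

Proposition \ref{walk} gives $s$ and $s'$ with $|s|\leq e<m$ and
$h\cdot s'<h\cdot s=|s'|$. The monomial $x^{u-s+s'}$ then uses variables from
both supports, which is a contradiction.

It remains to check the special cases, in which we may interchange $u$ and
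$u'$. The hypothesis is clear if $\Delta_+\subseteq\Delta_-$. It is vacuous if
$\supp u$ has one element. If $\supp u=\{i,j\}$, then $[v_i,v_j]$ contains the
point $\pi(u)/m$ of $\Delta_-$.
\end{proof}

\begin{remark}
By Proposition \ref{ball}, the conjecture of Sturmfels would imply that
$u-u'\in D$ for all minimal generators. Corollary \ref{comp} proves this
consequence for indispensable binomials. It does not prove the conjecture
itself, because $D$ may contain vectors of degree larger than $e$. For example,
let the $v_i$ be the vertices of the product of a unit segment and a unimodular
$(d-1)$-simplex. Then $e=d$ and $S$ is a permutohedron, see
\cite[Chapter 7]{GKZ}. The difference of two opposite vertices of $S$ has
degree $\lfloor d^2/2\rfloor$.
\end{remark}

\begin{remark}
Our results concern the equations only. It would be interesting to bound the
multidegrees of higher syzygies by the secondary polytope as well, since they
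are what the regularity problem of \cite{Bo} asks about.
\end{remark}

\end{document}
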